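\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{CorollaryX}[TheoremX]{Corollary}
\newtheorem*{Problem}{Problem}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\CA}{\mathcal A}
\newcommand{\CS}{\mathcal S}
\newcommand{\hmu}{\hat\mu}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Non-Hyperbolicity and the Mean Index]{Star-Shaped Hypersurfaces
with Finitely Many Closed Characteristics: Non-Hyperbolicity and the
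Mean Index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider Reeb flows with finitely many prime closed orbits on
star-shaped hypersurfaces in $\R^{2n}$, with no convexity or index
assumptions. We prove that such a flow has a non-hyperbolic closed
orbit, and at least two prime ones if it is non-degenerate. This answers
in all dimensions a question going back to Viterbo's work of 1989. We
also show that the mean index of a homologically visible closed orbit is
at least twice its action divided by the displacement energy. In
particular, the mean index conjecture of Duan, Liu, Long and Wang holds
for non-degenerate flows in every dimension. The proofs combine the
equality case of the Smith inequality with the bounded gap index
recurrence of \c Cineli, Ginzburg and G\"urel. They show that the Morse
type numbers of a non-degenerate flow of this kind are $2$-periodic from
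degree $n$ on.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
Let $W\subset\R^{2n}$, $n\geq 2$, be a compact star-shaped domain whose
boundary $\Sigma$ is smooth and transverse to the radial vector field.
The Reeb flow on $\Sigma$ is called a \emph{pseudo-rotation} if it has
only finitely many prime closed orbits. Irrational ellipsoids are the
basic examples. Their closed orbits are elliptic and have positive mean
index. It is natural to ask how much of this is forced by finiteness
alone, and the two questions below are the most basic ones.

\begin{Problem}
Assume that the Reeb flow on $\Sigma$ is a pseudo-rotation.
\begin{itemize}
\item[\rm(P1)] Is at least one of its closed orbits non-hyperbolic?
\item[\rm(P2)] Is the mean index of every closed orbit non-zero?
\end{itemize}
\end{Problem}

We answer (P1) affirmatively in full generality. We answer (P2)
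affirmatively for all orbits detected by Morse theory, and hence for all
non-degenerate flows.

Question (P1) arises in Viterbo's paper \cite{Vi}. The resonance
relations found there are unstable under perturbation when an orbit has
elliptic eigenvalues, but a finite set of hyperbolic orbits can satisfy
them robustly. His theorem on the generic existence of infinitely many
closed orbits is stated for even $n$. Liu and Long \cite{LL} answered
(P1) assuming that all mean indices exceed $2$ for odd $n$, and $1$ for
even $n$. Much stronger conclusions are known for convex hypersurfaces
\cite{LZ,LO}, for non-degenerate flows with no good orbits of certain
small indices \cite{DLLW1}, and for dynamically convex flows
\cite{CGGM}. The difficulty in general comes from orbits of small index.
For example, when $n$ is odd and $\beta\geq (n-1)/2$, a system of
$\beta$ hyperbolic prime orbits of index $1$ and $\beta+1$ of index $2$
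satisfies the resonance relations and all rational equivariant Morse
inequalities.

An affirmative answer to (P2) was conjectured by Duan, Liu, Long and
Wang \cite[Conj.\ 1.5]{DLLW2}, who proved it for non-degenerate
hypersurfaces in $\R^6$. See \cite{LLX} for recent work in $\R^4$.
Hypotheses on the mean index are a recurring restriction in multiplicity
theorems, e.g., in \cite{DLLW2,FZ}. The closest earlier result valid in
all dimensions is due to \c Cineli, Ginzburg and G\"urel \cite{CGG2}: a
non-degenerate pseudo-rotation has no orbit of \emph{negative} mean
index. We exclude zero mean index as well, allow the flow to be
degenerate, and obtain an optimal positive lower bound.

Our method comes from the paper \cite{CGG1} of the same authors on
dynamically convex flows. There the Smith inequality carries information
on the rank of filtered homology from a short interval of actions to
arbitrarily long ones, and a long interval must contain an index
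recurrence event because these events have bounded gaps. A bound on the
lengths of bars is the third ingredient, as in Shelukhin's work
\cite{Sh}. In \cite{CGG1} dynamical convexity is needed to compute the
rank at a recurrence event.

Without an index assumption we cannot compute this rank, so we maximize
it. The Smith inequality then becomes an equality on long intervals,
and there the equivariant cohomology is a free module. This forces the
degrees of the bars to increase steadily with the action. Recurrence is
then used in the opposite direction, to bring the resulting identities
down to small degrees. Boundedness of the rank was proved in
\cite{CGG2}. Maximizing a bounded rank and using the equality case of a
Smith type inequality is also a step in the recent work \cite{OA} on
closed geodesics. Finally, our use of $p$-fold iterates of hyperbolic
orbits is in the spirit of Hingston \cite{Hi}.

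The results are stated in Section \ref{sec:results}. Section
\ref{sec:coh} sets up the Morse theory, in a finite-dimensional model
where classical Smith theory applies. Section \ref{sec:index} deals with
the index, and Section \ref{sec:pfs} contains the proofs of the main
results.

\subsection{Main results}
\label{sec:results}
For a closed Reeb orbit $x$ we write $\CA(x)$ for its action, $\hmu(x)$
for its mean index and $x^k$ for its $k$th iterate. The orbit is
\emph{hyperbolic} if its linearized return map has no eigenvalue on the
unit circle, and \emph{non-degenerate} if $1$ is not an eigenvalue. In
the latter case $\mu(x)$ is its Conley--Zehnder index. The flow is
non-degenerate if all closed orbits, including the iterated ones, are.

\begin{TheoremX}[Non-hyperbolicity]
\label{thm:hyp}
Every pseudo-rotation on a star-shaped hypersurface in $\R^{2n}$ has a
non-hyperbolic closed orbit. A non-degenerate pseudo-rotation has at
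least two non-hyperbolic prime closed orbits.
\end{TheoremX}

For $n=2$ the number two is optimal. The existence of two prime orbits
for a non-degenerate flow, with no information on their type, is due to
Hu and Long \cite{HL}.

Call a closed orbit \emph{visible} if its local cohomology over $\Q$ is
non-zero; see Section \ref{sec:local}. A non-degenerate prime orbit is
always visible. Let $e(W)$ be Hofer's displacement energy of $W$.

\begin{TheoremX}[Mean index]
\label{thm:mean}
Assume that the Reeb flow on $\partial W$ is a pseudo-rotation, possibly
degenerate. Then every closed orbit $x$ with a visible iterate satisfies
\[
\hmu(x)\geq \frac{2\,\CA(x)}{e(W)}.
\]
\end{TheoremX}

The constant $2$ cannot be increased. Indeed, an irrational ellipsoid
with prime actions $a_1<\dots<a_n$ has $e(W)=a_1$ and
$\hmu/\CA=2\sum 1/a_j$, and $a_2/a_1$ can be arbitrarily large.

\begin{CorollaryX}
\label{cor:mean}
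A star-shaped hypersurface carrying a non-degenerate prime closed orbit
with $\hmu\leq 0$ has infinitely many prime closed orbits. In
particular, the conjecture {\rm(P2)} holds for non-degenerate flows in
all dimensions.
\end{CorollaryX}

\begin{Remark}
Our argument says nothing about a degenerate orbit all of whose iterates
are invisible. For such orbits (P2) is not settled here.
\end{Remark}

Assume now that the flow is non-degenerate. An iterate $x^k$ of a prime
orbit is \emph{good} if $\mu(x^k)\equiv\mu(x)$ modulo $2$, and
\emph{bad} otherwise. The \emph{Morse type number} $M_i$ is the number
of good orbits of index $i$. For a pseudo-rotation it is finite, by
Corollary \ref{cor:mean}.

\begin{TheoremX}[Morse type numbers]
\label{thm:Morse}
For a non-degenerate pseudo-rotation, $M_{i+2}=M_i$ for all $i\geq n$.
\end{TheoremX}

Ellipsoids show that this fails for $i=n-1$. Viterbo's resonance
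relation determines the difference between the averages of $M_i$ over
even and over odd $i$. Theorem \ref{thm:Morse} says that each of the two
sequences is eventually constant.

All these results rest on the following statement. Here $V^*(a,b)$ and
$N^*(a,b)$ are the ordinary and the $S^1$-equivariant cohomology, over
$\F_p$, of the action window $(a,b)$. We write $V^*(T)$ and $N^*(T)$ for
the window $(0,T)$, and $\CS$ for the set of actions of closed orbits.
The groups $N^*$ are modules over $H^*(BS^1;\F_p)=\F_p[u]$.

\begin{TheoremX}
\label{thm:free}
For every pseudo-rotation there is $\delta>0$ with the following
property. For every odd prime $p$ there are open intervals
$J\subset(0,\infty)$ of length $p\delta$, arbitrarily far from $0$, such
that:
\begin{itemize}
\item[\rm(E1)] no orbit with action in $J$ has multiplicity divisible by
$p$;
\item[\rm(E2)] for $T\in J\setminus\CS$ the $\F_p[u]$-module $N^*(T)$ is
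free, and $N^*(T)/uN^*(T)=V^*(T)$;
\item[\rm(E3)] for $T<T'$ in $J\setminus\CS$ the sequence
\[
0\to N^*(T')\to N^*(T)\to N^{*+1}(T,T')\to 0
\]
is exact.
\end{itemize}
\end{TheoremX}

\section{Filtered cohomology of the action functional}
\label{sec:coh}

The material of this section is essentially known. The groups defined
below play the role of filtered positive symplectic homology, but we do
not use Floer theory.

\subsection{Conventions and notation}
From now on the flow is a pseudo-rotation with $r$ prime orbits. Thus
$\CS$ is discrete. Identify $\R^{2n}$ with $\C^n$ and let
$\lambda=\frac12\sum(x_j\,dy_j-y_j\,dx_j)$. Let $G$ be the function
which is positively homogeneous of degree two and equals $1$ on
$\Sigma$. Its Hamiltonian flow $\dot z=\sqrt{-1}\,\nabla G(z)$ restricts
to the Reeb flow of $\lambda$ on $\Sigma$. The index is normalized so
that the closed orbits of an irrational ellipsoid have indices
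$n+1,n+3,\dots$. The \emph{slope} of an orbit is
\[
\sigma(x)=\hmu(x)/\CA(x).
\]
It does not change under iteration, so it takes finitely many values.
Unless stated otherwise, coefficients are in $\F_p$ with $p$ an odd
prime.

\subsection{The finite-dimensional model}
\label{sec:model}
For a smooth compactly supported $1$-periodic Hamiltonian $H$, consider
the functional
\[
\Phi_H(z)=\pi\sum_j j|z_j|^2-\int_0^1H_t(z(t))\,dt,\qquad
z(t)=\sum_j z_je^{2\pi\sqrt{-1}jt}.
\]
If $2\pi\nu>\sup\|\nabla^2H\|$, it is strongly convex in the modes
$j>\nu$ and strongly concave in the modes $j<-\nu$. Taking the saddle
value in these modes gives a smooth function $f_H$ on the space $E_\nu$
of modes $|j|\leq\nu$. This is the reduction of \cite{AZ,CZ}. The
critical points of $f_H$ are the $1$-periodic orbits of $H$, with the
same critical values as for $\Phi_H$. We use the following properties.

\begin{itemize}
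\item[(F1)] We have
$f_H-\int\max K_t\,dt\leq f_{H+K}\leq f_H-\int\min K_t\,dt$.
\item[(F2)] The Palais--Smale condition holds at positive levels,
uniformly in compact families of Hamiltonians. Hence the cohomology of
sublevel pairs, and the maps between them, do not change in a family for
which the positive levels involved remain regular.
\item[(F3)] Replacing $\nu$ by $\nu+1$ shifts the cohomology of sublevel
pairs by $2n$.
\item[(F4)] If $H$ is autonomous, $f_H$ is $S^1$-invariant. For $m$
dividing $\nu$, its restriction to the fixed subspace of
$\Z_m\subset S^1$ is $mf_{H/m}$ on $E_{\nu/m}$.
\end{itemize}

Here (F1) and (F4) follow from the corresponding properties of $\Phi_H$
and the uniqueness of the saddle point. For (F2), the loops in a
Palais--Smale sequence have bounded derivatives. So either a subsequence
converges, or the loops leave the support of $H$ and their actions tend
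to zero. Property (F3) is the Thom isomorphism for the new concave
variable. For autonomous Hamiltonians (F2) and (F3) hold equivariantly.

Fix a smooth non-decreasing function $\chi$ which is constant on
$(-\infty,-2]$ and zero on $[0,\infty)$, with $\chi(-1)=-1$ and
$\chi''<0$ on $[-1,0)$. For $L>0$ and $0<\epsilon<1/2$ set
\[
H=h(G),\qquad h(s)=L\chi\big((s-1)/\epsilon\big).
\]
A non-constant $1$-periodic orbit on $\{G=s\}$ corresponds to a Reeb
orbit of action $T=h'(s)$, and its critical value is $sT-h(s)$. Critical
points with $s\geq1$ have value $0$, and those with $s\leq1-\epsilon$
have value at least $L$. On $(1-\epsilon,1)$ the function $h'$ takes
each value $T\in(0,L/\epsilon]$ once. There, by concavity, the critical
value lies in $[(1-\epsilon)T,T]$ and increases with $T$.

Let $0<a<b$ lie outside $\CS$. For $L>b$ and small $\epsilon$, the
critical set of $f=f_H$ between the levels $a$ and $b$ thus consists of
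one circle for each closed orbit with action in $(a,b)$.

Along the circle of an orbit $x$, the linearized flow of $H$ is the sum
of the linearized Reeb flow and a planar shear whose sign is that of
$h''$. Let $P_x$ be the linearized return map and $\mu_-$ the lower
semicontinuous extension of $\mu$. By the index theorem of \cite{CZ}
(see \cite{Lo} for the degenerate case), the circle has nullity
$1+\dim\ker(P_x-1)$ and Morse index $\mu_-(x)+c$, where $c$ depends only
on $n$ and $\nu$. Set
\begin{align*}
V^*(a,b)&=H^{*+c}\big(\{f<b\},\{f<a\}\big),\\
N^*(a,b)&=H_{S^1}^{*+c}\big(\{f<b\},\{f<a\}\big).
\end{align*}
By (F2) and (F3) these groups do not depend on $L$, $\epsilon$ and
$\nu$. Whenever finitely many levels are compared, we use one function
$f$ for all of them. The notation $V^*(T)$ and $N^*(T)$ refers to a
window $(a,T)$ with $0<a<\min\CS$.

\subsection{Local cohomology}
\label{sec:local}
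Suppose that $(a,b)$ contains a single point of $\CS$. By excision,
$V^*(a,b)$ and $N^*(a,b)$ are direct sums of local groups $V^*(x)$ and
$N^*(x)$ over the orbits with that action. This splitting is compatible
with restriction to fixed subspaces. Over $\Z$ the group $V^*(x)$ is
finitely generated, as one sees from a Morse perturbation. Hence a
visible orbit has $V^*(x;\F_p)\neq0$ for all $p$. The usual bounds on
the index and nullity \cite{Lo} give
\begin{equation}
\label{eq:support}
V^i(x)=0\quad\text{if }|i-\hmu(x)|>n.
\end{equation}

Suppose that the flow is non-degenerate and $x$ is prime. Then $x^k$ is
a Morse--Bott circle with stabilizer $\Z_k$, and its negative bundle is
orientable exactly when $x^k$ is good. Both local groups of a bad orbit
vanish, since $p$ is odd. For a good orbit of index $\mu$,
\begin{equation}
\label{eq:nondeg}
V^*(x^k)=H^{*-\mu}(S^1),\qquad N^*(x^k)=H^{*-\mu}(B\Z_k).
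\end{equation}
So $N^*(x^k)$ is one copy of $\F_p$ in degree $\mu$ if $p\nmid k$. It is
a free $\F_p[u]$-module with generators in degrees $\mu$ and $\mu+1$ if
$p\mid k$.

For degenerate orbits we use the argument of Gromoll and Meyer
\cite{GM}; see also \cite{LLW}.

\begin{Lemma}
\label{lemma:GM}
For every prime orbit $x$ there is $k_0\in\N$ such that, up to a shift
of degree, $V^*(x^k;\Z)$ depends only on $\gcd(k,k_0)$.
\end{Lemma}

\begin{proof}
Let $k_0$ be an even common multiple of the orders of the roots of unity
among the eigenvalues of $P_x$. Put $s=\gcd(k,k_0)$ and $m=k/s$. Then
$\ker(P_x^k-1)=\ker(P_x^s-1)$, so the kernel of the Hessian at $x^k$ is
tangent to the $\Z_m$-fixed subspace. Near the critical circle, $f$ is
therefore the sum of its restriction to this subspace and a
non-degenerate quadratic form on the normal bundle. By (F4), the
restriction has local cohomology $V^*(x^s)$, up to a shift.

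It remains to check that the negative part of the normal bundle is
orientable. The generator of $\Z_k$ acts by $-1$ on the mode $j$ only if
$k$ is even and $j\equiv k/2$ modulo $k$. In that case $s$ is even, and
so $m\mid j$. Thus the generator has no eigenvalue $-1$ on the normal
space, and it preserves the orientation of every invariant subspace.
\end{proof}

We also need the equivariant cohomology in low degrees; cf.\ \cite{Vi}.

\begin{Lemma}
\label{lemma:total}
Assume that the flow is non-degenerate and all mean indices are
positive. For large $T$ and $i\leq p-1$, the space $N^i(T)$ is
one-dimensional if $i\in\{n+1,n+3,\dots\}$ and zero otherwise.
\end{Lemma}

\begin{proof}
Orbits of large action have large index. So in these degrees $N^i(T)$ is
independent of large $T$, and we denote it by $N^i_W$. On an irrational
ellipsoid $E$, the orbits of index at most $p$ have multiplicity less
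than $p$, and all indices have the same parity. Hence the lemma holds
for $E$ by \eqref{eq:nondeg}.

If $W'\subset W$, then $h(G')\geq h(G)$, so $f'\leq f$. The inclusions
of sublevel pairs give maps $N^i_{W'}\to N^i_W$, compatible with
composition. When $W'=\kappa W$ this map is an isomorphism. Indeed,
divide the scaling into small steps, for each of which some large $T$
stays regular, and apply (F2). Now choose
$\kappa_1E\subset\kappa_2W\subset\kappa_3E\subset W$. The composition of
any two consecutive maps is an isomorphism, so $N^i_W\cong N^i_E$.
\end{proof}

\subsection{Bars and displacement}
The spaces dual to $V^*(T)$ form a persistence module, and we use its
barcode. For $T<T'$, the kernel of $V^*(T')\to V^*(T)$ has a basis
indexed by the bars containing $T'$ but not $T$. The cokernel has a
basis indexed by the bars containing $T$ but not $T'$. For $s\in\CS$,
\begin{equation}
\label{eq:ends}
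\begin{split}
\sum_{\CA(x)=s}\dim V^i(x)={}&\#\{\text{bars of degree $i$ born at $s$}\}\\
&+\#\{\text{bars of degree $i-1$ dying at $s$}\}.
\end{split}
\end{equation}

Fix a compactly supported Hamiltonian $K$ whose time-one map displaces
$W$. Put
\[
e_+=\int\max K_t\,dt,\qquad e_-=-\int\min K_t\,dt,\qquad e=e_++e_-.
\]
The infimum of $e$ over all such $K$ is $e(W)$. The next lemma is a
version of the bound in \cite{GS}, and the argument goes back to Hofer
\cite{Ho}.

\begin{Lemma}
\label{lemma:depth}
There is $R>0$ such that every bar born after $R+e$ has length at
most $e$.
\end{Lemma}

\begin{proof}
We may assume that $K_t=0$ for $t$ outside $(1/2,1)$. Let $R>0$ bound
the actions of its $1$-periodic orbits. Take $R<a<b$ with $a$, $b$,
$a+e$ and $b+e$ outside $\CS$. Reparametrize $H=h(G)$ in time so that it
is supported in $t\in(0,1/2)$. The critical values do not change in the
process. By (F2), neither do the groups $V^*$ and the maps between them.

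The flow of $H$ is supported in $W$, and $K$ displaces $W$. So the
$1$-periodic orbits of $H+K$ are those of $K$, with the same actions.
Hence the pair
\[
\big(\{f_{H+K}<b+e_-\},\{f_{H+K}<a+e_-\}\big)
\]
is acyclic. By (F1) it lies between the sublevel pairs of $f_H$ for the
windows $(a,b)$ and $(a+e,b+e)$. Thus the map between the homology
groups of these two windows is zero.

Suppose that a bar born at $s>R+e$ is longer than $e$. Choose
$a\in(R,s-e)$ and $b$ slightly larger than $s$. The bar gives a homology
class at level $b$ whose image at level $b+e$ does not come from level
$a+e$. So the map above is non-zero, a contradiction.
\end{proof}

Only finitely many bars are born before $R+e$. Thus, for large $T$, the
bars containing $T$ are a fixed finite set of infinite bars and some
bars of length at most $e$. We call the latter \emph{short}. By
\eqref{eq:support} and \eqref{eq:ends}, a short bar containing $T$ has
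\begin{equation}
\label{eq:deg}
|\deg-\sigma(z)T|\leq C:=n+e\max|\sigma|
\end{equation}
for some orbit $z$ with $V^*(z;\F_p)\neq0$. It is important that $e$ and
$C$ do not depend on $p$.

\subsection{Localization}

\begin{Lemma}
\label{lemma:Smith}
Let $0<a<b$ lie outside $\CS$. There is an $\F_p[u]$-linear map
\[
\rho\colon N^*(a,b)\to V^*(a/p,b/p)\otimes H^*(B\Z_p)
\]
with torsion kernel, compatible with connecting homomorphisms and with
the splitting into local groups. The module $N^*(a,b)$ is finitely
generated, and
\begin{equation}
\label{eq:Smith}
\begin{split}
\rk N^*(a,b)&=\dim V^*(a/p,b/p),\\
\dim V^*(a,b)&=\dim V^*(a/p,b/p)+2\dim\ker u,
\end{split}
\end{equation}
where $\ker u$ is taken in $N^*(a,b)$.
\end{Lemma}

\begin{proof}
Note that $a/p$ and $b/p$ lie outside $\CS$, since $p\CS\subset\CS$. Let
$X$ be the sublevel pair. By (F4), its $\Z_p$-fixed part computes
$V^*(a/p,b/p)$. The Borel construction of $X$ for $\Z_p$ is a circle
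bundle over the one for $S^1$, with Euler class $pu=0$. So we have an
exact sequence
\[
0\to H^*_{S^1}(X)\to H^*_{\Z_p}(X)\to H^{*-1}_{S^1}(X)\to0 .
\]
By Borel's localization theorem \cite{AP}, the restriction
\[
H^*_{\Z_p}(X)\to H^*(X^{\Z_p})\otimes H^*(B\Z_p)
\]
becomes an isomorphism when $u$ is inverted. Let $\rho$ be the
composition of this restriction with the first map of the sequence.
Since $H^*(B\Z_p)$ has rank two, we get the formula for the rank.

The Gysin sequence of the $S^1$-action gives
\begin{equation}
\label{eq:Gysin}
0\to N^*(a,b)/uN^*(a,b)\to V^*(a,b)\to\ker u\to0 .
\end{equation}
As $N^*(a,b)$ is bounded below in degree, it is finitely generated. The
first term of \eqref{eq:Gysin} then has dimension
$\rk N^*(a,b)+\dim\ker u$.
\end{proof}

\section{Conley--Zehnder index and index recurrence}
\label{sec:index}

\subsection{Background and recurrence}
In this section the flow is non-degenerate. By the iteration formula
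\cite{Lo}, for each prime orbit $x$ there are irrational numbers
$\theta_1,\dots,\theta_m$, with $0\leq m\leq n-1$, such that
\begin{equation}
\label{eq:iteration}
\mu(x^k)=k\hmu(x)+\sum_{q=1}^m\big(1-2\{k\theta_q\}\big).
\end{equation}
Here $\{\cdot\}$ is the fractional part, and $m=0$ if $x$ is hyperbolic.
Either all iterates of $x$ are good, or exactly the odd ones are.

We need the following special case of \cite[Thm.\ 3.3 and Cor.\
3.6]{CGG1}. Without the bounded gaps it is a form of the common index
jump theorem \cite{LZ}.

\begin{Theorem}[\cite{CGG1}]
\label{thm:IR}
Let $x_1,\dots,x_r$ have positive mean indices, and let $\ell_0\in\N$.
There is an increasing sequence of even integers $d$ with bounded gaps,
and for each $d$ there are even positive integers $k_1,\dots,k_r$, such
that for all $j$
\[
|k_j\hmu(x_j)-d|<1/2,\qquad
\mu\big(x_j^{k_j+\ell}\big)=d+\mu\big(x_j^\ell\big)
\quad\text{for }1\leq\ell\leq\ell_0 .
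\]
\end{Theorem}

\subsection{Orbits with periodic index distribution}
The second non-hyperbolic orbit in Theorem \ref{thm:hyp} will come from
the next lemma.

\begin{Lemma}
\label{lemma:wall}
Let $x$ be a prime orbit with $\hmu(x)>0$, and let $m_i$ be the number
of its good iterates of index $i$. If the sequence $m_i$ is eventually
periodic, then $\mu(x^k)=k\mu(x)$ for all good iterates $x^k$.
\end{Lemma}

\begin{proof}
We may assume that $m\geq1$ in \eqref{eq:iteration}. Write
$\hmu=\hmu(x)$. The average of $m_i$ is $1/\hmu$ or $1/(2\hmu)$, so
$\hmu$ is rational. Choose an even $k_*$ such that $k_*\hmu$ is a
multiple of the period of $m_i$, and the closure $\T$ of
$\{lk_*\theta\mid l\in\N\}$ in $(\R/\Z)^m$ is connected. Each coordinate
$g_q$ is a non-trivial character of the torus $\T$.

Call $k\in\Z$ good if it is odd or all iterates of $x$ are good. Let
$Z_k\subset\T$ be the set where $g_q+k\theta_q\in\Z$ for some $q$. It is
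a finite union of cosets of subtori of codimension one, which we call
\emph{walls}. For $g\notin Z_k$ set
\[
\mu_g(k)=k\hmu+\sum_q\big(1-2\{g_q+k\theta_q\}\big).
\]
If $l\to\infty$ and $lk_*\theta\to g$, then the integers
$\mu(x^{lk_*+k})-lk_*\hmu$ converge to $\mu_g(k)$. So $\mu_g(k)$ is an
integer, locally constant in $g\notin Z_k$. Since
$|\mu_g(k)-k\hmu|\leq m$, only finitely many $k$ can give a prescribed
value $i$. By periodicity, it follows that for each $i$ the number
\begin{equation}
\label{eq:count}
\#\{\text{good }k\in\Z\mid\mu_g(k)=i\}
\end{equation}
is the same for all $g$ outside $\bigcup_kZ_k$.

For $k\neq k'$ the sets $Z_k$ and $Z_{k'}$ have no wall in common.
Indeed, a common wall would give a relation $ag_q=bg_{q'}$ on $\T$, with
non-zero integers $a$ and $b$. Evaluating it at $k_*\theta$ and at a
point of the wall, we find that $a\theta_q-b\theta_{q'}$ and
$ak\theta_q-bk'\theta_{q'}$ are rational. Then so is
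$a(k-k')\theta_q$, which is impossible.

Fix a good $k$. Almost every point $g_0$ of a wall of $Z_k$ lies in no
other $Z_{k'}$. Near $g_0$ the functions $\mu_g(k')$, for $k'\neq k$ in
any given finite range, are constant. Since \eqref{eq:count} does not
change, $\mu_g(k)$ has the same value on both sides of the wall. As $\T$
is connected, $\mu_g(k)$ is constant on $\T\setminus Z_k$. Its average
over $\T$ is $k\hmu$. For $k\geq1$ we have $0\notin Z_k$, and hence
$\mu(x^k)=\mu_0(k)=k\hmu$.
\end{proof}

\section{Proofs of the main results}
\label{sec:pfs}

We first deduce Theorem \ref{thm:hyp} from Theorems \ref{thm:mean} and
\ref{thm:Morse}. We then derive Theorem \ref{thm:Morse} from Theorems
\ref{thm:mean} and \ref{thm:free}, and Theorem \ref{thm:mean} from
Theorem \ref{thm:free}, which is proved last. Corollary \ref{cor:mean}
is immediate from Theorem \ref{thm:mean}.

\subsection{Proof of Theorem \ref{thm:hyp}}
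A degenerate orbit is non-hyperbolic, so we may assume that the flow is
non-degenerate. Suppose that at most one prime orbit is non-hyperbolic.

\emph{Step 1: The indices.} By Theorem \ref{thm:mean} all mean indices
are positive. The contribution of a hyperbolic prime orbit to $M_i$ is
periodic in $i\geq1$. By Theorem \ref{thm:Morse}, the contribution of
the remaining prime orbit, if there is one, is eventually periodic. So
Lemma \ref{lemma:wall} gives
\begin{equation}
\label{eq:linear}
\mu(x^k)=k\mu(x)\geq k
\end{equation}
for every prime orbit $x$ and every good iterate $x^k$. In particular,
$M_i=0$ for $i\leq0$, and $M_i$ is periodic for $i\geq1$. By Theorem
\ref{thm:Morse} again, there are integers $\alpha$ and $\beta$ with
$M_i=\alpha$ for all even $i\geq2$ and $M_i=\beta$ for all odd $i\geq1$.

Fix a prime $p>n+1$ which exceeds the indices of all prime orbits. By
\eqref{eq:linear}, a good orbit of index less than $p$ has multiplicity
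less than $p$. A good orbit of index $p$ has the form $y^p$, with $y$
prime and $\mu(y)=1$.

\emph{Step 2: No cancellation between degrees $p-1$ and $p$.} Let $s$ be
the only point of $\CS$ in a window $(a,b)$. We claim that the
connecting map
\[
\partial\colon N^{p-1}(a)\to N^p(a,b)
\]
is zero. By Step 1 and \eqref{eq:nondeg}, the target is
$\bigoplus_yN^p(y^p)$, where $y$ runs over the prime orbits of index $1$
and action $s/p$.

Consider the non-equivariant connecting map for the fixed set,
\[
\partial_0\colon V^*(a/p)\to V^{*+1}(a/p,b/p),
\]
and its component in $V^*(y)=V^1(y)\oplus V^2(y)$. There are no good
orbits of index at most $0$, so $V^0(a/p)=0$. Hence the component in
$V^1(y)$ vanishes. Integration along the circle action defines an
operator $\Delta\colon V^*\to V^{*-1}$. It preserves the local summands
and commutes with $\partial_0$ up to sign. Since $y$ is prime, it maps
$V^2(y)$ isomorphically onto $V^1(y)$. For $v\in V^1(a/p)$ we have
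\[
\Delta\partial_0v=\pm\partial_0\Delta v=0,
\]
so the component in $V^2(y)$ vanishes too.

Now let $w\in N^{p-1}(a)$. By Lemma \ref{lemma:Smith},
$\rho(\partial w)=(\partial_0\otimes1)\rho(w)$. The left-hand side lies
in $\bigoplus_yV^*(y)\otimes H^*(B\Z_p)$, and the right-hand side has no
component there. So $\rho(\partial w)=0$, and $\partial w$ is a torsion
element. But $\bigoplus_yN^*(y^p)$ is free by \eqref{eq:nondeg}. Hence
$\partial w=0$.

\emph{Step 3: Conclusion.} By Step 2, the equivariant long exact
sequence of each critical level stays exact when truncated after degree
$p-1$. Summing over the levels, we obtain for large $T$
\[
\sum_{i\leq p-1}(-1)^iM_i=\sum_{i\leq p-1}(-1)^i\dim N^i(T).
\]
By Step 1 and Lemma \ref{lemma:total}, this reads
\[
(\alpha-\beta)\,\frac{p-1}{2}
=(-1)^{n+1}\Big(\frac{p-1}{2}-\Big\lfloor\frac n2\Big\rfloor\Big).
\]
Thus $(p-1)/2$ divides $\lfloor n/2\rfloor$. This is impossible, since
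$1\leq\lfloor n/2\rfloor<(p-1)/2$. \hfill\qed

\subsection{Proof of Theorem \ref{thm:Morse}}
All slopes are positive by Theorem \ref{thm:mean}. Let $M_i^\sigma$ be
the number of good orbits of index $i$ and slope $\sigma$. We show that
$M^\sigma_{i+2}=M^\sigma_i$ for each $\sigma$ and all $i\geq n$.

\emph{Step 1: Long intervals of degrees.} Let $J$ be as in Theorem
\ref{thm:free}. Take $T<T'$ in $J\setminus\CS$ with
$T'-T\geq p\delta-1$. Let $c_i$ be the number of good orbits of index
$i$ with action in $(T,T')$. Apply (E3) to each critical level in turn,
and use (E1) and \eqref{eq:nondeg}. This gives
\[
c_i=\dim N^{i-1}(T)-\dim N^{i-1}(T').
\]
By (E2), therefore,
\begin{equation}
\label{eq:diff}
c_{i+2}-c_i=\dim V^{i+1}(T)-\dim V^{i+1}(T').
\end{equation}

Choose $J$ so far out that the intervals $[\sigma T-C,\sigma T'+C]$, for
the different slopes $\sigma$, are disjoint and lie above the degrees of
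the infinite bars. Suppose that
\begin{equation}
\label{eq:range}
\sigma T+C<i<i+2<\sigma T'-C .
\end{equation}
By \eqref{eq:deg}, no bar of degree $i+1$ contains $T$ or $T'$. So the
right-hand side of \eqref{eq:diff} is zero. Since $|\mu-\hmu|\leq C$, an
orbit of index $i$ or $i+2$ has action in $(T,T')$ if and only if its
slope is $\sigma$. Hence $M^\sigma_{i+2}=M^\sigma_i$.

The length of the range \eqref{eq:range} tends to infinity with $p$,
because $C$ and $\delta$ do not depend on $p$. Thus
$M^\sigma_{i+2}=M^\sigma_i$ on arbitrarily long intervals of positive
integers, arbitrarily far out.

\emph{Step 2: Recurrence.} Fix $i\geq n$. Apply Theorem \ref{thm:IR} to
the prime orbits, with $\ell_0\min_j\hmu(x_j)>i+n+2$. By
\eqref{eq:iteration}, we have $\mu(x_j^k)\leq d+n-1$ for $k\leq k_j$.
For $\ell>\ell_0$ we have
\[
\mu\big(x_j^{k_j+\ell}\big)>d+i+2\quad\text{and}\quad
\mu\big(x_j^\ell\big)>i+2 .
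\]
Since $k_j$ is even, $x_j^{k_j+\ell}$ is good if and only if $x_j^\ell$
is. Therefore
\[
M^\sigma_{d+i}=M^\sigma_i\quad\text{and}\quad
M^\sigma_{d+i+2}=M^\sigma_{i+2}.
\]
The numbers $d$ have bounded gaps, so $d+i$ lies in one of the intervals
of Step 1 for some $d$. This proves the theorem. \hfill\qed

\subsection{Proof of Theorem \ref{thm:mean}}
Let $J$ be as in Theorem \ref{thm:free}. Take it so far out that all
infinite bars are born before $J$ and all finite bars meeting $J$ are
short. The main point is that short bars move up in degree at a definite
rate.

\begin{Lemma}
\label{lemma:speed}
Let $T$ and $T+e$ lie in $J\setminus\CS$. If a short bar of degree $i$
contains $T+e$, then a short bar of degree at most $i-2$ contains $T$.
\end{Lemma}

\begin{proof}
The map $\phi\colon N^*(T+e)\to N^*(T)$ is injective by (E3). By (E2),
its reduction modulo $u$ is the map
$\bar\phi\colon V^*(T+e)\to V^*(T)$. No short bar contains both $T$ and
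$T+e$. So $\bar\phi$ has a non-zero kernel in degree $i$. Lift a
non-zero element of this kernel to $w\in N^i(T+e)$. Then $w$ is not
divisible by $u$, while $\phi(w)=uv$ for some $v\in N^{i-2}(T)$.

If the conclusion fails, $\bar\phi$ is onto in all degrees up to $i-2$.
By induction on the degree, so is $\phi$. Then $v=\phi(w')$ for some
$w'$, and $w=uw'$ by injectivity. This is a contradiction.
\end{proof}

Let $x$ have a visible iterate. Among the prime orbits having an iterate
with non-zero local cohomology over $\F_p$, let $x_0$ have the least
slope $\sigma_0$. Then $\sigma(x)\geq\sigma_0$. By Lemma \ref{lemma:GM},
the actions of such iterates of $x_0$ have gaps at most $B$. We can take
$B$ independent of $p$, since there are finitely many prime orbits.

Let $p$ be large. Choose such an iterate with action $s\in J$ within
$B+1$ of the right end of $J$. By \eqref{eq:support} and
\eqref{eq:ends}, $s$ is an end of a short bar of degree at most
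$\sigma_0s+n$. Pick a point $T_0\in J$ of this bar, close to $s$, such
that none of the points $T_l=T_0-le$ lies in $\CS$. The degree of the
bar is then at most $\sigma_0T_0+n+1$.

The points $T_0,\dots,T_m$ lie in $J$ for
$m=\lfloor(p\delta-B-2)/e\rfloor$. Applying Lemma \ref{lemma:speed} $m$
times, we find a short bar containing $T_m$ of degree at most
$\sigma_0T_0+n+1-2m$. By \eqref{eq:deg} and the choice of $x_0$, its
degree is at least $\sigma_0T_m-C$. Hence
\[
\sigma(x)\geq\sigma_0\geq\frac2e-\frac{C+n+1}{me}.
\]
Letting $p\to\infty$ gives $\sigma(x)\geq2/e$. It remains to take the
infimum of $e$ over all displacing Hamiltonians. \hfill\qed

\subsection{Proof of Theorem \ref{thm:free}}
Set $D(T)=\dim V^*(T)$ for $T\notin\CS$. By Lemma \ref{lemma:depth}, all
but a bounded number of the bars containing $T$ are born in $[T-e,T)$.
The number of orbits with action in this interval is bounded
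independently of $T$. By \eqref{eq:ends} and Lemma \ref{lemma:GM}, the
function $D$ is therefore bounded for each fixed $p$. Let $D_{\max}$ be
its maximum. It is attained on an open interval $I_0$ disjoint from
$\CS$.

By \eqref{eq:Smith}, $D(T)\geq D(T/p)$. So $D=D_{\max}$ on
$p^kI_0\setminus\CS$ for all $k\geq0$. An open interval of length
$\min\CS$ contains at most $r$ points of $\CS$. Hence, for all large
$k$, the interval $p^kI_0$ contains an open interval $I$ of length
\[
\delta=\frac{\min\CS}{r+1}
\]
which is disjoint from $\CS$. Set $J=pI$.

Property (E1) holds because $I\cap\CS=\emptyset$. For
$T\in J\setminus\CS$ we have $D(T)=D(T/p)=D_{\max}$. So $\ker u=0$ in
$N^*(T)$ by \eqref{eq:Smith}, and (E2) follows from \eqref{eq:Gysin}.
Finally, let $T<T'$ lie in $J\setminus\CS$. Then $V^*(T/p,T'/p)=0$, and
$N^*(T,T')$ is a torsion module by \eqref{eq:Smith}. Its map to the free
module $N^*(T')$ is thus zero. The long exact sequence of the triple now
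gives (E3). \hfill\qed

\end{document}
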